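\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\bf OSMOTIC AND THERMAL UNCERTAINTIES

\vspace{0.2cm}

OF DIFFUSION PROCESSES}

\vspace{0.4cm}

Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}{\large\bf Abstract}\end{center}

It is shown that the uncertainty relation $\Delta q\,\Delta u\geq\nu$ of diffusion processes has a stronger, dynamical form. For every classical or quantum ensemble of time-dependent oscillators, the mean square osmotic velocity and the velocity variance at fixed position, integrated over half an oscillation in units of $\nu$, have product at least $\pi^2$. Equality holds exactly for the Gaussian ensembles, which include the coherent and squeezed states. The result amounts to a Cram\'er--Rao inequality with the variance replaced by a conditional variance. The method also strengthens Lieb's bound on the Wehrl entropy.

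\newpage

Diffusion processes give a common description of classical and quantum fluctuations [1]. For a process $q$ with osmotic velocity $u$ and diffusion coefficient $\nu$, the root mean square deviations obey
\begin{equation}\label{old}
\Delta q\,\Delta u\geq\nu ,
\end{equation}
and in Nelson's mechanics this implies Heisenberg's inequality [2]. De Martino, De Siena, Illuminati and Vitiello [3] derived such a relation for general diffusions and determined the minimum uncertainty processes (MUDPs). For constant or time-dependent $\nu$ they identified these, through stochastic quantization, with the coherent and squeezed states of driven, damped and parametric oscillators.

Later work gave a variational treatment of the MUDPs [4], extensions to other stochastic systems [5], and bounds on the mean quantum potential in terms of test functions [6]. Hall [7] replaced the momentum variance in Heisenberg's inequality by the part of it that cannot be estimated from the position. These inequalities refer to a single time, and Hall's has no content when $\hbar=0$. A conjectured lower bound on the product of the Fisher informations of position and momentum holds for real wave functions, but is false in general [8]. Phase-averaged Fisher informations have recently been computed for small changes of Gaussian states [9].

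In this letter we show that eq.\eqref{old} can be improved once the process is followed for half an oscillation. The new relation holds for all the oscillators of ref.~[3] and for arbitrary initial data, classical or quantum, pure or mixed. It does not contain $\hbar$, and it is optimal. We determine all the cases of equality. The proof rests on a property that is, to our knowledge, new: the entropy of a smoothed phase space distribution, minus an explicit function, is superharmonic on the hyperbolic plane of squeezing parameters.

We consider the Hamiltonian
\begin{equation}\label{ham}
H=\frac{p^2}{2m(t)}+\frac12 m(t)\omega^2(t)x^2+f(t)x+V_0(t),
\end{equation}
with continuous coefficients and $m>0$. An {\it ensemble} is either a probability law on phase space or a density operator, evolving under $H$. We write $W$ for the law or for the Wigner function, and $\langle\cdot\rangle$ for averages, with symmetrized products in the quantum case. Our only assumption is $\langle x^2+p^2\rangle<\infty$.

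Let $\rho(x,t)$ be the distribution of the position. By Schwarz's inequality there is a unique current velocity $v\in L^2(\rho)$ such that $\langle pA(x)\rangle=m\int vA\,d\rho$ for all bounded continuous $A$. The pair $\rho,v$ obeys the continuity equation. Hence, for any constant $\kappa>0$, $\rho$ solves the Fokker--Planck equation of the diffusion
\begin{equation}\label{ito}
dq=(v+u)\,dt+\nu^{1/2}dw,\qquad u=\nu\,\partial_x\ln\rho,\qquad \nu=\frac{\kappa}{m(t)},
\end{equation}
where $E(dw^2)=2dt$. For a pure state and $\kappa=\hbar/2$ this is the Nelson diffusion. Only the fields $\rho,u,v$ will be used.

It is convenient to introduce
\begin{equation}\label{JP}
J=\int\frac{(\partial_x\rho)^2}{\rho}\,dx,\qquad
P=\inf_A\big\langle (p-A(x))^2\big\rangle=\langle p^2\rangle-m^2E(v^2).
\end{equation}
Here $J$ is the Fisher information, taken to be infinite if there is no absolutely continuous density. We have $(\Delta u)^2=\nu^2J$, so eq.\eqref{old} is the Cram\'er--Rao inequality $J\geq(\Delta q)^{-2}$. We put $(\Delta c)^2=P/m^2$. This is the mean variance of the velocity at fixed position, that is, the thermal spread of a classical ensemble.

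Finally, let $t_0<t_1$ be consecutive zeros of a nontrivial real solution of
\begin{equation}\label{jac}
\frac{d}{dt}(m\dot\xi)+m\omega^2\xi=0 .
\end{equation}
For a free particle of constant mass we take $t_0=-\infty$, $t_1=+\infty$. Our main result is the following.

\medskip
{\it For every classical or quantum ensemble,
\begin{equation}\label{main}
\int_{t_0}^{t_1}\frac{(\Delta u)^2}{\nu}\,dt\;\int_{t_0}^{t_1}\frac{(\Delta c)^2}{\nu}\,dt\;\geq\;\pi^2
\end{equation}
whenever the first integral is finite, as it always is in the quantum case. Equality holds if and only if $W$ is Gaussian.}
\medskip

We first remove the dynamics. We choose units in which $x$ and $p$ have the same dimension, and define from their values at a reference time
\[
x_\theta=x\cos\theta+p\sin\theta,\qquad p_\theta=-x\sin\theta+p\cos\theta .
\]
Let $\xi=re^{i\theta}$ be the solution of eq.\eqref{jac} with $\xi=1$, $m\dot\xi=i$ at that time. Conservation of the Wronskian gives $mr^2\dot\theta=1$. The Hamilton or Heisenberg equations are solved, as in ref.~[10], by
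\[
x(t)=x_f+r\,x_\theta,\qquad p(t)=m\dot x_f+m\dot r\,x_\theta+p_\theta/r,
\]
where $x_f(t)$ is a nonrandom function. Therefore $J(t)=J_\theta/r^2$ and $P(t)=P_\theta/r^2$, where $J_\theta,P_\theta$ are the quantities \eqref{JP} for the pair $(x_\theta,p_\theta)$. The real solutions of eq.\eqref{jac} are multiples of $r\sin(\theta-\theta_0)$, so $\theta$ increases by $\pi$ from $t_0$ to $t_1$. For the free particle $\tan\theta$ is linear in $t$, and the same is true. With a bar denoting the average over $0\leq\theta<\pi$,
\begin{equation}\label{red}
\frac1\pi\int_{t_0}^{t_1}J\,\frac{dt}{m}=\bar J,\qquad
\frac1\pi\int_{t_0}^{t_1}P\,\frac{dt}{m}=\bar P .
\end{equation}
Eq.\eqref{main} is thus equivalent to
\begin{equation}\label{static}
\bar J\,\bar P\geq1 .
\end{equation}

We can now compare it with eq.\eqref{old}. Let $\mathcal E$ be the emittance, the square root of the conserved determinant of the covariance matrix of $(x,p)$. The average of $(\Delta x_\theta)^{-2}$ is $1/\mathcal E$. Hence the phase $\varphi$, defined by $d\varphi=\mathcal E\,dt/[m(\Delta q)^2]$, also increases by $\pi$. The best {\it affine} estimate of $p$ from $x$ has mean square error
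\[
\frac{\mathcal E^2}{(\Delta q)^2}=P+m^2D^2,\qquad D^2=\min_{a,b}E\big[(v-a-bq)^2\big].
\]
Integration gives $\mathcal E=\bar P+\mathcal N$, with $\mathcal N=\pi^{-1}\int_{t_0}^{t_1}mD^2dt$, and eq.\eqref{static} takes the form
\begin{equation}\label{comp}
\frac1\pi\int_{t_0}^{t_1}\Big(\frac{\Delta q\,\Delta u}{\nu}\Big)^2d\varphi
=\mathcal E\bar J\;\geq\;\frac{\mathcal E}{\mathcal E-\mathcal N}.
\end{equation}
Eq.\eqref{old} gives only $1$ on the right. The MUDPs of ref.~[3] have an affine current velocity. Eq.\eqref{comp} shows that any departure from this form forces a definite excess of uncertainty.

We turn to the proof, assuming $\bar J<\infty$. Let $G_\Gamma$ be the centred Gaussian density with covariance $\Gamma$, and put
\[
Q=W*G_\Gamma,\qquad S(\Gamma)=-\int Q\ln Q\,d^2y,\qquad \ell=\sqrt{\det\Gamma}.
\]
We call $\ell$ {\it admissible} if $\ell>0$ in the classical case, and if $\ell>\hbar/2$ in the quantum case. For $\ell=\hbar/2$, a quantum $Q$ is a Husimi function with a squeezed window, and so is a probability density. It follows that in both cases, near any $\Gamma$ with admissible $\ell$, $Q$ is a fixed probability law of finite variance convolved with a nondegenerate Gaussian.

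Every ratio $\partial^\gamma Q/Q$ is then a conditional expectation of a polynomial in the Gaussian noise, and has moments of all orders. Moreover $|\ln Q|\leq C(1+|y|^2)$ and $\int(1+|y|^2)|\partial^\gamma Q|\,d^2y<\infty$. These bounds are locally uniform in $\Gamma$. They make $S$ smooth, and justify the differentiations and partial integrations below.

Let $g=\ln Q$ and $K_{ij}=-\partial_i\partial_jg$, and let $E_Q$ be the expectation under $Q$. The derivatives of $S$ along a symmetric matrix $B$ are known [11,12]:
\begin{equation}\label{der}
\partial_BS=\tfrac12E_Q\,{\rm tr}(BK),\qquad \partial_B^2S=-\tfrac12E_Q\,{\rm tr}(BKBK).
\end{equation}
To check them, put $\Lambda=B_{ij}\partial_i\partial_j$. Then $2\partial_BQ=\Lambda Q$, which gives $2\partial_BS=-E_Q(\Lambda g)$. Also $2\partial_Bg=\Lambda g+B_{ij}\partial_ig\,\partial_jg$, so that
\[
\partial_BE_Q(\Lambda g)=E_Q\big[\Lambda^2g+B_{ij}\,\partial_ig\,\partial_j\Lambda g+{\rm tr}(BKBK)\big].
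\]
The first two terms cancel after a partial integration.

We now fix an admissible $\ell$. Let $\Gamma(\eta,\theta)$, $\eta\geq0$, have the eigenvalues
\[
\alpha=\ell s,\qquad \beta=\ell/s,\qquad s=e^{-\eta},
\]
along the axes of $x_\theta$ and $p_\theta$ respectively. These matrices form a hyperbolic plane, with Laplacian
\[
\mathcal L=\partial_\eta^2+\coth\eta\,\partial_\eta+(2\sinh\eta)^{-2}\partial_\theta^2 .
\]
In those axes, with $M_1=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $M_2=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, differentiation gives
\[
\partial_\eta\Gamma=-\Gamma^{1/2}M_1\Gamma^{1/2},\qquad
\frac{\partial_\theta\Gamma}{2\sinh\eta}=-\Gamma^{1/2}M_2\Gamma^{1/2},\qquad
\mathcal L\Gamma=2\Gamma .
\]
Every symmetric $2\times2$ matrix $N$ satisfies $\sum_a{\rm tr}(M_aNM_aN)=({\rm tr}\,N)^2$. We apply this to $N=\Gamma^{1/2}K\Gamma^{1/2}$, whose trace is $T={\rm tr}(\Gamma K)$. By the chain rule and eqs.\eqref{der}, $\mathcal LS=E_Q(T)-\frac12E_Q(T^2)$. This is the basic identity
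\begin{equation}\label{key}
\mathcal LS=\tfrac12-\tfrac12R,\qquad R=E_Q\big[(1-T)^2\big]\geq0 .
\end{equation}
It may be compared with Carlen's identity [13], which says that $E_Q(T)=1$ for the Husimi function of a pure state.

Since $\mathcal L\ln\cosh(\eta/2)=1/2$, the function $S-\ln\cosh(\eta/2)$ is superharmonic. Its angular average $U(\eta)$ obeys
\begin{equation}\label{ode}
\sinh\eta\;U'(\eta)=-\tfrac12\Phi(\eta),\qquad \Phi(\eta)=\int_0^\eta\bar R(\eta')\sinh\eta'\,d\eta' .
\end{equation}
Thus $U$ is nonincreasing. As $\Phi$ is nondecreasing, for $\eta'>\eta>0$ we have
\begin{equation}\label{low}
U(\eta)-U(\eta')\geq\tfrac12\Phi(\eta)\ln\frac{\tanh(\eta'/2)}{\tanh(\eta/2)} .
\end{equation}

The next step is to estimate $U$ at strong squeezing. Let $(X,Y)$ be the coordinates, along the axes of $x_\theta$ and $p_\theta$, of a point distributed with $Q$. In terms of differential entropies, $S=h(X)+h(Y|X)$. The law of $X$ is the law $\rho_\theta$ of $x_\theta$ convolved with $G_\alpha$, and we write $h(X)=h_\theta(\alpha)$. By de Bruijn's identity $dh_\theta/d\alpha$ is half the Fisher information of $X$, which is at most $J_\theta$ [11]. Hence
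\begin{equation}\label{bruijn}
h_\theta(\alpha)-h_\theta(\alpha')\leq\tfrac12\alpha J_\theta,\qquad 0<\alpha'<\alpha .
\end{equation}

For bounded continuous $A$ one has, in both cases,
\[
E_Q\big[(Y-A(X))^2\big]-\beta=\langle p_\theta^2\rangle-2\big\langle p_\theta\,(A*G_\alpha)(x_\theta)\big\rangle+\big\langle (A^2*G_\alpha)(x_\theta)\big\rangle .
\]
Let $P_\theta(\alpha)$ be the infimum of this expression over $A$. Taking $A=0$, and letting $\alpha\to0$ at fixed $A$, we find
\begin{equation}\label{usc}
P_\theta(\alpha)\leq\langle p_\theta^2\rangle,\qquad \limsup_{\alpha\to0}P_\theta(\alpha)\leq P_\theta .
\end{equation}
We claim that
\begin{equation}\label{cond}
0\leq h(Y|X)-\tfrac12\ln(2\pi e\beta)\leq\frac{P_\theta(\alpha)}{2\beta}.
\end{equation}
Gaussians maximize the entropy at given variance, so $2h(Y|X)\leq\ln[2\pi e(\beta+P_\theta(\alpha))]$. This gives the upper bound. In the classical case the lower bound follows by conditioning further on $(x,p)$.

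In the quantum case, $X$ is the outcome of a measurement of $x_\theta$ with measurement operators $G_\alpha^{1/2}(x_\theta-X)$. The variable $Y$ is the outcome of a subsequent sharp measurement of $p_\theta$, plus an independent Gaussian of variance $\beta-\hbar^2/4\alpha>0$. Let $\sigma_X^2$ be the variance of $x_\theta$ after the first measurement. It is the conditional variance of $x_\theta$ given $X$, so its mean is at most $\alpha$.

The entropic uncertainty relation $h(x_\theta)+h(p_\theta)\geq\ln(\pi e\hbar)$ [14] shows that the sharp outcome has entropy power $e^{2h}/2\pi e$ at least $\hbar^2/4\sigma_X^2$. Entropy power is superadditive for independent sums [11]. Therefore
\[
h(Y|X)\geq\tfrac12E_Q\ln\Big[2\pi e\Big(\frac{\hbar^2}{4\sigma_X^2}+\beta-\frac{\hbar^2}{4\alpha}\Big)\Big].
\]
The logarithm is a convex decreasing function of $\sigma_X^2$, and Jensen's inequality completes the proof of eq.\eqref{cond}.

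Since $\cosh(\eta/2)=(1+s)/2\sqrt s$, eq.\eqref{cond} yields
\begin{equation}\label{U}
U(\eta)=\bar h(\ell s)+\tfrac12\ln(8\pi e\ell)-\ln(1+s)+\delta(s),\qquad
0\leq\delta(s)\leq\frac{s}{2\ell}\,\bar P(\ell s).
\end{equation}
We insert this in eq.\eqref{low}, use eq.\eqref{bruijn}, and let $\eta'\to\infty$. The result is
\[
s\,\Phi(\eta)\leq\tfrac12\Phi(\eta)\ln\frac{1+s}{1-s}\leq\frac{\ell s}{2}\bar J+\frac{s}{2\ell}\bar P(\ell s)-\ln(1+s).
\]
We divide by $s$ and let $s\to0$. By eq.\eqref{usc} and Fatou's lemma, for every admissible $\ell$,
\begin{equation}\label{sum}
\ell\bar J+\frac{\bar P}{\ell}\;\geq\;2+2\int_0^\infty\bar R\,\sinh\eta\,d\eta .
\end{equation}

In the classical case this shows that $\bar P>0$, and the choice $\ell=\ell_*=(\bar P/\bar J)^{1/2}$ gives eq.\eqref{static}. In the quantum case we use Hall's relation [7]:
\begin{equation}\label{hall}
P_\theta\geq\frac{\hbar^2}{4}J_\theta ,\qquad\mbox{with equality for pure states.}
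\end{equation}
It shows that $\bar J$ is always finite and that $\ell_*\geq\hbar/2$. Letting $\ell$ decrease to $\ell_*$ in eq.\eqref{sum}, we obtain eq.\eqref{static} again. The inequality \eqref{main} is proved.

We now determine the cases of equality. A nondegenerate Gaussian has $J_\theta=(\Delta x_\theta)^{-2}$ and $P_\theta=\mathcal E^2J_\theta$, so that $\bar J\bar P=1$. Conversely, suppose that $\bar J\bar P=1$.

If $\ell_*$ is admissible, eq.\eqref{sum} forces $R\equiv0$ for $\ell=\ell_*$. At $\eta=0$ this reads
\begin{equation}\label{harm}
1+\ell_*\nabla^2\ln Q=0 .
\end{equation}
The function $\ln Q+|y|^2/4\ell_*$ is then harmonic and bounded above by a quadratic, so it is a polynomial of degree at most two. Thus $Q$ is Gaussian. Dividing Fourier transforms, so is $W$.

There remains the quantum case $\ell_*=\hbar/2$, in which $Q$ may have zeros. Take $\ell_n=\hbar/2+\epsilon_n$ with $\epsilon_n\downarrow0$. By eq.\eqref{sum} and Fatou's lemma, for almost every $(\eta,\theta)$ we have $R\to0$ along a subsequence. Fix such a point. By a linear canonical transformation, which does not change $R$, we may assume $\Gamma=\ell_nI$. Then $Q=Q_0*G_{\epsilon_nI}$, where the Husimi function $Q_0$ has bounded derivatives of all orders. In the limit, $Q_0$ satisfies eq.\eqref{harm} wherever it is positive. We draw three consequences.

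First, the state is pure. In fact $Q_0=e^{-|y|^2/2\hbar}\sum_k|F_k|^2$, where the entire functions $F_k$ are the weighted Bargmann transforms of the eigenvectors of the density operator. Eq.\eqref{harm} says that $\sum|F_k|^2\sum|F_k'|^2=|\sum F_k'\bar F_k|^2$. By the case of equality in Schwarz's inequality, $F_k'F_l=F_kF_l'$, and all the $F_k$ are proportional. Let $\psi$ be the wave function.

Second, the Bargmann function has no simple zero. At a simple zero $y_0$ we would have $Q_0=C|y-y_0|^2+O(|y-y_0|^3)$ with $C>0$. Then $\epsilon_n^{-1}Q(y_0+\sqrt{\epsilon_n}\,z)\to C(|z|^2+2)$, locally uniformly together with two derivatives. The contribution of the disc $|z|<1$ to $R$ would tend to
\[
\frac{C\hbar^2}{4}\int_{|z|<1}(|z|^2+2)\big[\nabla^2\ln(|z|^2+2)\big]^2d^2z>0,
\]
contrary to $R\to0$. Simple zeros are therefore absent for almost every window.

Third, there are no zeros at all. The windows can be labelled smoothly by a complex number $\tau$ with ${\rm Re}\,\tau>0$. The zeros of the Bargmann function then correspond, with their multiplicities, to the zeros in $\zeta\in\mathbb C$ of
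\[
F(\zeta,\tau)=\tau^{-1/2}\int\psi(x)\,e^{-(x-\zeta)^2/2\tau}dx .
\]
This function is holomorphic and obeys $2\partial_\tau F=\partial_\zeta^2F$. Suppose that $F(\cdot,\tau_0)$ has a zero of order $k\geq1$ at $\zeta_0$. Taylor expansion shows that, as the complex number $\lambda$ tends to zero, $\lambda^{-k}F(\zeta_0+\lambda z,\tau_0-\lambda^2)$ converges locally uniformly to a nonzero multiple of the Hermite polynomial $e^{-\partial_z^2/2}z^k$. The zeros of that polynomial are simple. By Hurwitz's theorem $F(\cdot,\tau)$ has a simple zero for every $\tau\neq\tau_0$ near $\tau_0$, which we have just excluded.

Eq.\eqref{harm} therefore holds on the whole plane, and $W$ is Gaussian as before. This completes the proof. The processes that saturate eq.\eqref{main} are thus exactly those of the Gaussian ensembles. The quantum ones are the coherent and squeezed states, together with their thermal versions.

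The factor in eq.\eqref{comp} cannot be improved, however large it is. Choose $\mathcal E>\mathcal E_0>0$, with $\mathcal E_0\geq\hbar/2$ in the quantum case. Mix four translates of $G_{\mathcal E_0I}$: one at the origin with weight $1-\epsilon$, and three with weights $\epsilon/3$ at the vertices of a centred equilateral triangle of circumradius $L$. If $\epsilon L^2=2(\mathcal E-\mathcal E_0)$, the emittance is $\mathcal E$. Convexity of the Fisher information gives $\bar J\leq1/\mathcal E_0$.

For all but finitely many $\theta$, the four centres have values of $x_\theta$ separated by distances of order $L$. The observed $x_\theta$ then identifies the component with an error probability exponentially small in $L^2$, so $\limsup_{L\to\infty}P_\theta\leq\mathcal E_0$. Since $P_\theta\leq\mathcal E$, also $\limsup\bar P\leq\mathcal E_0$. By eq.\eqref{static}, both sides of eq.\eqref{comp} tend to the arbitrary number $\mathcal E/\mathcal E_0$.

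Nor can the time interval be shortened. For a Gaussian, the left side of eq.\eqref{main} taken over a subinterval is the square of the advance of $\varphi$. Strong squeezing along a direction $\theta$ outside the subinterval makes that advance arbitrarily small.

We now consider some consequences for quantum systems. Eqs.\eqref{static} and \eqref{hall} give $\bar P\geq\hbar/2$ for every state. The Schr\"odinger--Robertson inequality $\mathcal E\geq\hbar/2$ is thereby sharpened to
\begin{equation}\label{SR}
\mathcal E\geq\frac\hbar2+\mathcal N .
\end{equation}
For the Nelson diffusion of a pure state, eq.\eqref{hall} says that $\Delta c=\Delta u$, and eq.\eqref{main} reduces to
\begin{equation}\label{pure}
\int_{t_0}^{t_1}m(t)\,(\Delta u)^2dt\geq\frac{\pi\hbar}{2}.
\end{equation}
Eq.\eqref{old} gives only this value divided by $2\mathcal E/\hbar$, a number that can be arbitrarily large. For the Caldirola--Kanai oscillator, with $m=m_0e^{\gamma t}$ and constant $\omega>\gamma/2$, the interval is any one of length $\pi/\sqrt{\omega^2-\gamma^2/4}$. Eq.\eqref{pure} also reads $\bar J\geq2/\hbar$. So the Fisher informations of a pure state, which obey no product bound for two quadratures [8], do obey a sharp bound when all quadratures are averaged.

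The same method gives an entropic relation. Since $U$ is nonincreasing and $h_\theta(\alpha)\geq h(\rho_\theta)$, eq.\eqref{U} implies
\[
S(\ell I)\geq\overline{h(\rho_\theta)}+\tfrac12\ln(8\pi e\ell).
\]
For a quantum state we let $\ell\downarrow\hbar/2$. Entropy is upper semicontinuous when the laws and their second moments converge, so the bound persists in the limit. The Wehrl entropy $S_W=S(\hbar I/2)-\ln(2\pi\hbar)$ therefore satisfies
\begin{equation}\label{wehrl}
S_W-1\;\geq\;\overline{h(\rho_\theta)}-\tfrac12\ln(\pi e\hbar)\;\geq\;0 .
\end{equation}
The last step is the entropic uncertainty relation [14], averaged over $\theta$. Lieb's theorem [15] states that $S_W\geq1$. Eq.\eqref{wehrl} shows that the excess in his inequality is at least the mean excess entropy of the quadratures.

Finally, we consider more variables. Let $Z$ be a random vector in $\mathbb R^n$ with finite variance, and let $1\leq k<n$. Project it on a uniformly random $k$-dimensional subspace. Let $J_k$ be the mean trace of the Fisher matrix of the projection, assumed finite, and let $P_k$ be the mean of the least square error in estimating $Z$ from the projection.

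Choose a random orthonormal frame, condition on the first $k-1$ coordinates, and apply eq.\eqref{sum} to the next two. The mean conditional Fisher information of the $k$-th coordinate is a diagonal entry of the Fisher matrix of the first $k$. By the symmetry of the frame, averaging gives $\ell J_k/k+P_k/[(n-k)\ell]\geq2$ for all $\ell>0$. Hence
\begin{equation}
J_k\,P_k\geq k(n-k),
\end{equation}
with equality for isotropic Gaussians. The dynamical relation \eqref{main}, on the other hand, does not extend to all classical oscillators with several degrees of freedom. In the isotropic planar oscillator, a Gaussian cloud in rigid rotation has finite $J$ and $P=0$ at all times.

In conclusion, the osmotic uncertainty of an oscillating ensemble is controlled by its velocity spread at fixed position, rather than by its full extension in phase space. One inequality covers thermal and quantum fluctuations, and the Gaussian ensembles are its only minimizers. Whether an analogue holds for anharmonic forces remains open.

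\newpage

\noindent{\Large\bf References}

\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item E. Nelson, {\it Quantum Fluctuations} (Princeton University Press, Princeton, 1985); F. Guerra, Phys. Rep. {\bf 77}, 263 (1981).
\item R. F\"urth, Z. Phys. {\bf 81}, 143 (1933); L. de la Pe\~na and A. M. Cetto, Phys. Lett. {\bf A39}, 65 (1972); D. de Falco, S. De Martino, and S. De Siena, Phys. Rev. Lett. {\bf 49}, 181 (1982).
\item S. De Martino, S. De Siena, F. Illuminati, and G. Vitiello, {\it Diffusion Processes and Coherent States}, arXiv:cond-mat/9407100 (1994).
\item F. Illuminati and L. Viola, {\it Stochastic Variational Approach to Minimum Uncertainty States}, arXiv:hep-th/9501034 (1995).
\item T. Koide and T. Kodama, {\it Generalization of Uncertainty Relation for Quantum and Stochastic Systems}, arXiv:1208.0258.
\item F. Nicacio and F. T. Falciano, {\it Mean Value of the Quantum Potential and Uncertainty Relations}, arXiv:2002.01507 (2020).
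\item M. J. W. Hall, Phys. Rev. {\bf A64}, 052103 (2001), arXiv:quant-ph/0107149.
\item M. J. W. Hall, Phys. Rev. {\bf A62}, 012107 (2000); P. S\'anchez-Moreno, A. R. Plastino, and J. S. Dehesa, J. Phys. {\bf A44}, 065301 (2011); A. Plastino, G. Bellomo, and A. R. Plastino, {\it On a Conjecture Regarding Fisher Information}, Adv. Math. Phys. (2015).
\item F. Grzywa, S. Dolata, and K. Bartkiewicz, {\it Homodyne versus Heterodyne Detection near Gaussian States}, arXiv:2610.38671 (2026).
\item E. D. Courant and H. S. Snyder, Ann. of Phys. {\bf 3}, 1 (1958); H. R. Lewis and W. B. Riesenfeld, J. Math. Phys. {\bf 10}, 1458 (1969).
\item A. J. Stam, Inform. Control {\bf 2}, 101 (1959).
\item C. Villani, IEEE Trans. Inform. Theory {\bf 46}, 1695 (2000); M. Payar\'o and D. P. Palomar, IEEE Trans. Inform. Theory {\bf 55}, 3613 (2009), arXiv:0903.1945.
\item E. A. Carlen, J. Funct. Anal. {\bf 97}, 231 (1991).
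\item W. Beckner, Ann. of Math. {\bf 102}, 159 (1975); I. Bia{\l}ynicki-Birula and J. Mycielski, Commun. Math. Phys. {\bf 44}, 129 (1975).
\item E. H. Lieb, Commun. Math. Phys. {\bf 62}, 35 (1978).
\end{enumerate}

\end{document}
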